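\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MM}{\mathbb M}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Nn}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
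\newcommand{\eq}{\mathrm{eq}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\VDF}{\mathrm{VDF}_{\mathcal{EC}}}
\newcommand{\DCF}{\mathrm{DCF}_0}

\title{Imaginaries and invariant types in arbitrary $\partial$-Henselian fields with a contractive derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $\partial$-Henselian field of equicharacteristic zero with a contractive derivation eliminates imaginaries in sorts built from definable modules and leading terms. No assumption is made on the residue field, the value group or the constants. When there are enough constants, we show that the field is metastable if and only if its differential residue field is stable, whatever the value group, and in that case we determine the value groups for which definable types are dense. This extends Rideau's theorem on the existentially closed case.
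\end{abstract}

Scanlon \cite{Sca00,Sca03} proved an Ax--Kochen--Ershov principle for $\partial$-Henselian valued fields with enough constants and a contractive derivation, that is, one satisfying $v(\partial x)\geq v(x)$. The residue field can be any linearly surjective differential field $k$ of characteristic zero and the value group any ordered Abelian group $\Gamma$. Hakobyan \cite{Hak1,Hak2} later removed the assumption on the constants. Rideau \cite{Rid}, relying on his work with Simon \cite{RS}, studied the completion $\VDF$, where $k$ is differentially closed and $\Gamma$ is divisible. He proved that it eliminates imaginaries in the geometric sorts of \cite{HHM1}, has the invariant extension property and is metastable, and that its definable types are dense. Our purpose is to find out what becomes of these four statements in the other completions.

For Henselian fields without a derivation, imaginaries have since been classified under various hypotheses. Hils and Rideau-Kikuchi \cite{HR} assume that $\Gamma$ is definably complete and that $k$ eliminates $\exists^\infty$; they also treat valued difference fields. Vicar\'ia \cite{Vic} assumes that $k$ is algebraically closed and that $\Gamma$ has bounded regular rank. Rideau-Kikuchi and Vicar\'ia \cite{RV} obtain weak elimination for any $k$, provided $\Gamma$ is dense and satisfies their Property~D, or is discrete of bounded regular rank. Their construction of definable types rests on the description of unary sets by finitely many balls and leading terms, which fails once there is a derivation.

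Our results are collected in Theorem~\ref{main}. Imaginaries are eliminated, and not only weakly, in every completion. With enough constants, metastability is equivalent to the stability of $k$. In particular, the invariant extension property holds for stable $k$ and all $\Gamma$. Density of definable types then holds exactly when $\Gamma$ has no infinite descending chain of a certain kind, which we call a ladder. We do not treat invariant extensions when $k$ is unstable, nor metastability without enough constants.

Since definable types need not be dense, they cannot be our starting point as they are in \cite{Rid}. We consider instead a minimal closed invariant set of global types, and we show that all its members induce the same norm on each finite dimensional space of definable functions. An invariant norm is then controlled by the modules spanned by the types of its basis vectors. The use of modules to code norms comes from Hrushovski \cite{Hru} and Johnson \cite{Joh}, and Section~\ref{sec:conj} was suggested by Johnson's coding of finite sets through products of generic types. The descent along trees of balls and the quantifiable types of Section~\ref{sec:dens} are adapted from \cite{Rid}. Invariant types in regular ordered groups were studied by Hossain \cite{Hos}.

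Section~\ref{sec:back} contains the background and the main theorem. Sections~\ref{sec:flow} to~\ref{sec:EI} prove a criterion for elimination of imaginaries in enriched valued fields and apply it. Section~\ref{sec:meta} deals with invariant extensions and metastability, and Section~\ref{sec:dens} with definable types. The results we need on ordered Abelian groups are proved in an appendix.

\section{Background and main results}\label{sec:back}

We work in a saturated model $\MM$, of large regular cardinality, of a complete theory $T$. Imaginaries are included: $\dcl$ and $\acl$ are computed in $\MM^\eq$. Sets of parameters are small, ``definable'' allows parameters, and $G_A$ denotes $\mathrm{Aut}(\MM/A)$. Global types are realised in a larger model. We will use that an $\aleph_1$-saturated Abelian group $L$ is pure-injective: a homomorphism to $L$ from a subgroup of a group $L'$ extends to $L'$ as soon as it sends multiples of $n$ in $L'$ to multiples of $n$, for all $n$.

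\subsection{Valued differential fields}

Let $(K,v)$ be a non trivially valued field of equicharacteristic zero, with valuation ring $\cO$, maximal ideal $\fm$, residue field $k$ and value group $\Gamma$. Let $\partial$ be a contractive derivation. It induces a derivation on $k$, whose field of constants we denote by $C$. As in \cite{ADH}, $K$ is \emph{$\partial$-Henselian} if every non zero linear differential operator over $k$ is onto, and every $P\in\cO\{X\}$ with constant term in $\fm$ and a unit coefficient in its linear part has a zero in $\fm$. From now on, this term includes the assumptions above.

The leading term structure $\RV=\RV^\times\cup\{0\}$, where $\RV^\times=K^\times/(1+\fm)$, consists of the exact sequence $1\to k^\times\to\RV^\times\to\Gamma\to0$, the differential field $k$, the ordered group $\Gamma$ and the homomorphism $\dagger:\RV^\times\to k$ given by $\rv(x)^\dagger=\res(\partial x/x)$. We write $\RV_\gamma$ for the fibre above $\gamma$.

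The field has \emph{enough constants} if every element of $\Gamma$ is the valuation of a constant. Applying $\partial$-Henselianity to $a^{-1}\partial(a(1+X))$, we see that this is equivalent to $v(\ker\dagger)=\Gamma$. It is therefore automatic when $k\models\DCF$.

\begin{proposition}\label{QE}
In the theory of $\partial$-Henselian fields, with any additional structure on $\RV$:
\begin{enumerate}
\item every formula $\varphi(x,\xi)$, with $x$ in $K$ and $\xi$ in $\RV$, is equivalent to one of the form $\psi(\rv P_1(x),\dots,\rv P_l(x),\xi)$, where $P_i\in\Zz\{x\}$ and $\psi$ is a formula of $\RV$;
\item every model has a spherically complete elementary extension.
\end{enumerate}
\end{proposition}

\begin{proof}
With enough constants, (1) is in \cite{Sca03}. In general, let $\iota:\Gamma\to\RV^\times$ be a section, or equivalently an angular component. By \cite[Theorem 4.1 and Section 5]{Hak2}, field quantifiers can be eliminated relative to the structure $(k,\Gamma)$ with the map $\gamma\mapsto\iota(\gamma)^\dagger$, using the angular components and valuations of differential polynomials. In a saturated model a section exists, by pure-injectivity of $k^\times$, and it can be carried along any isomorphism of leading term structures. By compactness, (1) holds when there is no additional structure. It persists under enrichments of $\RV$, since the only symbols linking the two sorts are maps into $\RV$ \cite[Appendix A]{RidA}.

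By \cite[Corollaries 6.9.5 and 7.0.2]{ADH}, a model has a spherically complete immediate extension which is $\partial$-Henselian with a contractive derivation. This extension is elementary by (1).
\end{proof}

Until the end of this subsection, we assume that there are enough constants and no additional structure. Let $n\geq0$ and $\xi\in\RV^\times$. If $v(\xi)\in n\Gamma$, write $\xi=\lambda\zeta^n$ with $\lambda\in k^\times$ and $\zeta^\dagger=0$. The class $\rho_n(\xi)$ of $\lambda$ modulo $(C^\times)^n$ is well defined and multiplicative in $\xi$. If $v(\xi)\notin n\Gamma$, let $\rho_n(\xi)=0$. The next lemma is a variant of the quantifier elimination for pure short exact sequences of \cite[Section 4]{ACGZ}.

\begin{lemma}\label{RVQE}
Every formula $\psi(\xi,z,\gamma)$, with $\xi$ in $(\RV^\times)^l$, $z$ in $k$ and $\gamma$ in $\Gamma$, is a Boolean combination of formulas of $\Gamma$ in $v(\xi)$ and $\gamma$, and of formulas of $k^\eq$ in $z$, the $\xi_j^\dagger$ and the $\rho_n(\xi^t)$, where $t\in\Zz^l$.
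\end{lemma}

\begin{proof}
We show that two tuples $(\xi,z,\gamma)$ and $(\xi',z',\gamma')$ which agree on such formulas are conjugate in $\RV$. As $C^\times$ is pure-injective, $v$ has a section with values in $\ker\dagger$. So any pair of automorphisms of $k$ and $\Gamma$ extends to $\RV$, and we may assume that all the terms in the statement take the same values on both tuples. Then $c_j=\xi_j'/\xi_j\in C^\times$, and $c^t\in(C^\times)^n$ whenever $v(\xi^t)\in n\Gamma$. Hence $v(\xi_j)\mapsto c_j$ extends to a homomorphism $\chi:\Gamma\to C^\times$. The automorphism $\eta\mapsto\chi(v(\eta))\eta$ fixes $k$ and $\Gamma$ and sends $\xi$ to $\xi'$.
\end{proof}

Write $\rho_n(P/Q)$ for $\rho_n(\rv(P/Q))$, with the value $0$ if $PQ=0$.

\begin{corollary}\label{normal}
\begin{enumerate}
\item The differential field $k$ and the ordered group $\Gamma$ are stably embedded, pure and orthogonal.
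\item Let $F\prec\MM$ and let $Y\subseteq\RV^\times$ be definable over $F\cup\Gamma$. Only finitely many of the sets $Y\cap\RV_\gamma$ are finite and non empty, and for those, $\gamma\in\Gamma(F)$.
\item Every formula in field variables is a Boolean combination of \emph{value formulas} $\theta(v(P_1),\dots,v(P_l))$, with $\theta$ a formula of $\Gamma\cup\{\infty\}$, and of formulas of $k^\eq$ in terms $\rho_n(P/Q)$. Here $P_i$, $P$ and $Q$ are differential polynomials over $\Zz$. If $k\models\DCF$, value formulas suffice.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is immediate. In (2), membership of $\xi$ in $Y$ depends on $v(\xi)$, $\xi^\dagger$ and finitely many $\rho_n(\xi^t\eta)$, with $\eta\in\RV^\times(F)$. For a suitable $N\geq1$, multiplying $\xi$ by an element of the infinite group $(C^\times)^N$ changes none of these terms, unless $n=0$, $t\neq0$ and $tv(\xi)=-v(\eta)$.

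For (3), note that $\rv(P)^\dagger=\rho_0(\partial P/P)$. If $k\models\DCF$ and $n\geq1$, then $(C^\times)^n=C^\times$, so a non zero $\rho_n(\xi)$ is interdefinable with $\xi^\dagger$. Thus only $\rho_0$ is needed. Finally $\DCF$ eliminates quantifiers, and a differential equation between residues is expressed by a valuative inequality.
\end{proof}

\subsection{Elimination of imaginaries}

A theory \emph{eliminates imaginaries} in a collection of sorts if every imaginary $e$ is interdefinable with a tuple from these sorts. It does so \emph{weakly} if every $e$ is definable over such a tuple lying in $\acl(e)$.

By a \emph{module} we mean a definable $\cO$-submodule $\Lambda$ of some $K^n$. We denote by $\Mod$ the collection of codes of modules and by $\red(\Lambda)$ the $k$-vector space $\Lambda/\fm\Lambda$. Among any $n+1$ vectors of $K^n$, one lies in the $\cO$-span of the others. Hence $\red(\Lambda)$ has dimension at most $n$, and every element of the $\cO$-span of a set is a combination of $n$ elements of that set.

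\begin{definition}[Linear sorts]
Let $(\Lambda_s)_{s\in S}$ be a $\emptyset$-definable family of distinct modules with $\dim\red(\Lambda_s)=d$. Let $Y$ be $\emptyset$-interpretable in $\RV$, with a $\emptyset$-definable action of $\GL_d(k)$. The \emph{linear sort} associated with these data is the set of triples $(s,b,y)$, where $b$ is a basis of $\red(\Lambda_s)$ and $y\in Y$, modulo $(s,b,y)\sim(s,bg,g^{-1}y)$.
\end{definition}

These are the $k$-linear imaginaries of \cite{HR,RV}, with $\RV$ in place of $k$. They include $\RV^\eq$, the sorts of $\Mod$ and the unions of the $\red(\Lambda_s)$. An element $a\in K$ is coded by the line $K\cdot(1,a)$.

We will use the following property of stably embedded sets \cite[Appendix]{ChH}. If $D$ is a small union of $B$-definable sets which is stably embedded over $B$, then an imaginary fixed by every automorphism that fixes $B\cup D$ pointwise lies in $\dcl(B\cup D)$.

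\subsection{Metastability}

Let $\St_B(D)$ be the set of elements of $\dcl(BD)$ that lie in stable stably embedded $B$-definable sets. The type $\tp(a/B)$ is \emph{stably dominated} if there is a tuple $\xi$ from $\St_B(a)$ such that $\tp(D/B\xi)\vdash\tp(D/Ba)$ whenever $\St_B(D)$ is independent from $\xi$ over $B$. The theory has the \emph{invariant extension property} if every type over a set $A=\acl(A)$ extends to a global $A$-invariant type. It is \emph{metastable} over $\Gamma$ if, moreover, every set is contained in a \emph{metastability basis}: a set $F$ such that $\tp(a/F\,\Gamma^\eq(Fa))$ is stably dominated for all $a$. Here $\Gamma^\eq(Fa)=\Gamma^\eq\cap\dcl(Fa)$, as in \cite{HrR}.

\begin{fact}[{\cite[Corollaries 3.31 and 6.12, Theorem 4.9]{HHM2}; see also \cite{SV}}]\label{stdom}
\begin{enumerate}
\item $\tp(a/B)$ is stably dominated if and only if $\tp(a/\acl(B))$ is.
\item If $\tp(b/B)$ is stably dominated and $a\in\acl(Bb)$, then $\tp(a/B)$ is stably dominated.
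\item Let $p$ be a global $B$-invariant type and $B'\supseteq B$. If $p|B'$ is stably dominated and $\tp(B'/B)$ has a global $B$-invariant extension, then $p|B$ is stably dominated.
\end{enumerate}
\end{fact}

We say that \emph{definable types are dense} if, for every $A=\acl(A)$, every non empty $A$-definable set belongs to a global $A$-definable type.

\subsection{New results about $\partial$-Henselian fields}

\begin{definition}[Ladder]
A \emph{ladder} is a sequence $H_0\supset H_1\supset\cdots$ of convex subgroups of $\Gamma(\MM)$ such that, for some prime $p$, all the groups $H_i/(H_{i+1}+pH_i)$ are finite and non zero.
\end{definition}

\begin{theorem}\label{main}
Let $T$ be the complete theory of a $\partial$-Henselian field.
\begin{enumerate}
\item $T$ eliminates imaginaries in the linear sorts. This remains true with any additional structure on $\RV$.
\end{enumerate}
Assume now that there are enough constants and no additional structure.
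\begin{enumerate}\setcounter{enumi}{1}
\item $T$ is metastable over $\Gamma$ if and only if the differential field $k$ is stable. In particular, if $k$ is stable, $T$ has the invariant extension property.
\item If $k$ is stable, definable types are dense if and only if there is no ladder.
\item If $k\models\DCF$, then $T$ weakly eliminates imaginaries in $\Mod\cup\Gamma^\eq$. If moreover $\Gamma$ is divisible or a $\Zz$-group, $T$ eliminates imaginaries in the geometric sorts.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is Theorem~\ref{EI} and (4) is Corollary~\ref{EIDCF}. Statement (2) is Propositions~\ref{FP}, \ref{basis} and~\ref{converse}. Statement (3) is Propositions~\ref{dense} and~\ref{ladder}.
\end{proof}

\begin{example}
Let $k\models\DCF$ and let $\partial$ act on the coefficients of $k((t^\Gamma))$. This field is metastable for every $\Gamma\neq0$. There is no ladder when $\Gamma$ is divisible, which gives back the theorem of \cite{Rid}. There is none either when $\Gamma$ has bounded regular rank. Thus $k((t))$ has all four properties of $\VDF$. If $\Gamma$ is the lexicographic sum of copies of $\Zz$ indexed by $\omega$, with the first copy dominant, there is a ladder and definable types are not dense.
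\end{example}

\part*{Imaginaries in enriched valued fields}

\section{Minimal flows}\label{sec:flow}

In this section $T$ is arbitrary. An \emph{$A$-flow} is a non empty closed $G_A$-invariant set $Z$ of global types in some variable $x$. We write $Z\vdash\varphi$ if $\varphi$ belongs to every type in $Z$. The \emph{trace} of a formula is the clopen subset of $Z$ that it defines. We say that $Z$ \emph{decides} $\varphi(x,y)$ if the trace of each $\varphi(x,m)$ is $\emptyset$ or $Z$. The truth value of $\varphi(x,m)$ on $Z$ then depends only on $\tp(m/A)$.

Every $A$-flow contains a minimal one. A minimal flow has no invariant open subset other than $\emptyset$ and itself, and its images under continuous equivariant maps are minimal.

\begin{lemma}\label{finite}
Let $A=\acl(A)$, let $r$ be a complete type over $A$ and let $E$ be a $G_A$-invariant equivalence relation on $r(\MM)$ with finitely many classes. If $E$ is type-definable over some small set, it has only one class.
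\end{lemma}

\begin{proof}
The classes are type-definable and partition $r(\MM)$, so they are relatively definable. By invariance and compactness, $E$ is the restriction of an $A$-definable finite equivalence relation. The classes of the latter are $A$-definable.
\end{proof}

Call a family of sets \emph{laminar} if any two of its members are nested or disjoint.

\begin{lemma}\label{laminar}
Let $Z$ be a minimal $A$-flow and $B\subseteq Z$ a non empty clopen set whose $G_A$-translates form a laminar family. Then these translates form a finite partition of $Z$.
\end{lemma}

\begin{proof}
By minimality the translates cover $Z$. Being contained in a common translate is an equivalence relation on the translates, and its classes are directed under inclusion. The unions of the classes partition $Z$ into open sets, which are therefore compact. So there are finitely many classes and each has a greatest element. Thus some translate is maximal, and hence all are.
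\end{proof}

\begin{corollary}\label{decide}
Let $(B_m)_m$ be a $\emptyset$-definable laminar family and $Z$ a minimal $A$-flow. If the family is a chain, or if $A=\acl(A)$, then $Z$ decides $x\in B_m$.
\end{corollary}

\begin{proof}
Assume that $B_m$ has a non empty trace and apply Lemma~\ref{laminar}. For a chain, the partition has one member. In general, two conjugates $m'$ and $m''$ of $m$ give the same trace if and only if $B_{m'}\cap B_{m''}\neq\emptyset$, so Lemma~\ref{finite} applies.
\end{proof}

\section{Invariant norms}\label{sec:norm}

In Sections~\ref{sec:norm} to~\ref{sec:EI}, $T$ is any complete enrichment of a non trivially valued field such that:
\begin{itemize}
\item[(S)] every definable family of pairwise intersecting closed balls has a common point.
\end{itemize}
By Proposition~\ref{QE}(2), this holds in $\partial$-Henselian fields.

\begin{lemma}\label{chain}
Let $\mathcal C$ be a chain of cosets of $\cO$-submodules of $K(\MM)$. If some $G_A$ permutes the members of $\mathcal C$, then $\bigcap\mathcal C\neq\emptyset$.
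\end{lemma}

\begin{proof}
We may assume that $\mathcal C$ has no least element. There is a closed ball between any two distinct members of $\mathcal C$. So we may replace $\mathcal C$ by the chain of all closed balls that contain a member of $\mathcal C$. It is a union of complete types $r$ over $A$. The realisations of each $r$ meet pairwise, hence so do the solutions of some formula in $r$, and by (S) they have a common point. This suffices if the realisations of some $r$ are coinitial in $\mathcal C$. Otherwise choose, for each $r$, a member of $\mathcal C$ contained in all its realisations. These form a small coinitial chain, and we conclude by saturation.
\end{proof}

Let $V=K^n(\MM)$, with standard basis $(e_j)$. Let $V_j$ be the span of $e_1,\dots,e_j$ and let $E_j=e_j+V_{j-1}$. A \emph{norm} on $V$ is a map $w:V\to\Gamma'\cup\{\infty\}$, where $\Gamma'$ is an ordered group containing $\Gamma(\MM)$, such that $w(\lambda y)=v(\lambda)+w(y)$ and $w(y+z)\geq\min(w(y),w(z))$. Non zero vectors may have norm $\infty$. A norm is \emph{$A$-invariant} if $G_A$ preserves the preorder $w(y)\leq w(z)$. The next lemma is known in the definable case; see \cite{Joh,HR,RV}.

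\begin{lemma}\label{bases}
\begin{enumerate}
\item An $A$-invariant norm $w$ attains a maximum $\delta_j$ on each $E_j$. If $u_j\in E_j$ and $w(u_j)=\delta_j$, then $w(\sum_j\lambda_ju_j)=\min_j(v(\lambda_j)+\delta_j)$.
\item Every module $\Lambda\subseteq V$ can be written $\bigoplus_jI_ju_j$, where $u_j\in E_j$ and $I_j$ is the set of $j$-th coordinates of elements of $\Lambda\cap V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $u_1,\dots,u_{j-1}$ have been found, and use them as coordinates on $E_j$. In (1), the sets $\{y'\in E_j: w(y')\geq w(y)\}$, for $y\in E_j$, form a chain, and each is a product of cosets of $\cO$-submodules of $K$. The chain is invariant over $Au_1\dots u_{j-1}$. By Lemma~\ref{chain}, applied to each coordinate, it has a common point $u_j$, where $w$ is maximal. For $z\in V_{j-1}$, we have $w(\lambda u_j+z)\leq w(\lambda u_j)$, so $w(\lambda u_j+z)=\min(w(\lambda u_j),w(z))$. In (2), apply the same argument to the sets $\{y\in E_j:\lambda y\in\Lambda\}$, for $\lambda\in I_j\setminus\{0\}$.
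\end{proof}

We call a basis as in (1) \emph{adapted} to $w$. Note that every $A$-conjugate of $u_j$ is in $E_j$ and has norm $\delta_j$.

\begin{definition}
Let $\cN_A$ be the group of automorphisms of $\MM$ that fix $\Gamma$ pointwise and every $A$-definable module setwise. Let $\cN_A^+$ be the subgroup of those that also fix $\RV$ pointwise and $\red(\Lambda)$ pointwise, for every $A$-definable module $\Lambda$.
\end{definition}

These automorphisms are not required to fix $A$.

\begin{proposition}\label{rigid}
Let $w$ be an $A$-invariant norm and $y\in V$. If $\sigma\in\cN_A$, then $w(\sigma y)=w(y)$. If $\sigma\in\cN_A^+$ and $w(y)\neq\infty$, then $w(\sigma y-y)>w(y)$.
\end{proposition}

\begin{proof}
Let $(u_j)$ be adapted. For $\varphi\in\tp(u_j/A)$, the $\cO$-span $\Lambda_\varphi$ of $\varphi(\MM)$ is an $A$-definable module containing $u_j$. If $\sigma\in\cN_A$, then $\sigma u_j\in\Lambda_\varphi$ for all $\varphi$. By compactness, $\sigma u_j=\sum_{i\leq n}\mu_iy_i$ with $\mu_i\in\cO$ and $y_i\equiv_Au_j$. So $w(\sigma u_j)\geq\delta_j$. As $\sigma u_j\in E_j$, the basis $(\sigma u_j)$ is adapted too, and the first statement follows.

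If $\sigma\in\cN_A^+$, then $\sigma u_j-u_j\in\fm\Lambda_\varphi$ for all $\varphi$. So $\sigma u_j-u_j$ is a sum of the same form with $\mu_i\in\fm$. For $y=\sum\lambda_ju_j$, we have
\[\sigma y-y=\sum_j(\sigma\lambda_j-\lambda_j)\sigma u_j+\sum_j\lambda_j(\sigma u_j-u_j).\]
Since $\rv(\sigma\lambda_j)=\rv(\lambda_j)$, every term has norm greater than $w(y)$.
\end{proof}

Let us now construct invariant norms. Fix $\emptyset$-definable functions $f_1(x),\dots,f_n(x)$ with values in $K$, and let $\ell_y=\sum_iy_if_i$ for $y\in V$. A global type $p(x)$ defines a norm $w_p(y)=v(\ell_y(a))$, where $a\models p$. An $A$-flow $Z$ \emph{decides the norm} on $V_j$ if the preorder of $w_p$ on $V_j$ is the same for all $p\in Z$. This preorder is then $A$-invariant, and we write $w$ for any of these norms on $V_j$.

Assume that $Z$ decides the norm on $V_{j-1}$. For $y\in E_j$ and $z\in V_{j-1}$, we define the \emph{balls}
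\[B(y,z)=\{p\in Z:w_p(y)\geq w_p(z)\},\qquad B^\circ(y,z)=\{p\in Z:w_p(y)>w_p(z)\}.\]
A \emph{centre} of $B(y,z)$ is any $y'\in E_j$ with $w(y-y')\geq w(z)$, and a centre of $B^\circ(y,z)$ is any $y'$ with $w(y-y')>w(z)$. Replacing $y$ by another centre does not change the ball. We note two properties.

\begin{itemize}
\item[(B1)] If $p$ lies in a ball with centre $y$ and $w_p(y')\geq w_p(y)$, then $y'$ is a centre of this ball. Hence two balls that meet have a common centre, and are nested.
\item[(B2)] If every ball is $\emptyset$ or $Z$, then $Z$ decides the norm on $V_j$.
\end{itemize}
For (B2), the balls compare multiples of elements of $E_j$ with elements of $V_{j-1}$. It remains to compare $w_p(\lambda y)$ and $w_p(y')$ for $y,y'\in E_j$. Let $z=y-y'$. Either $w_p(y)<w_p(z)$, and then $w_p(y')=w_p(y)\neq\infty$, or one of $w_p(y)$ and $w_p(y')$ equals $w_p(z)$. The balls determine which case occurs, and in both cases they determine the comparison.

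\begin{proposition}\label{norms}
If $A=\acl(A)$, every minimal $A$-flow $Z$ decides the norm on $V$.
\end{proposition}

\begin{proof}
Assume that $Z$ decides the norm on $V_{j-1}$, and let $(u_h)_{h<j}$ be an adapted basis. Suppose that a ball $B$ with centre $y$ is neither $\emptyset$ nor $Z$. By (B1) and Lemma~\ref{laminar}, its translates form a partition $B_1,\dots,B_l$ of $Z$ with $l\geq2$. For $g\in G_A$, say that $gy$ has index $i$ if $gB=B_i$.

Let $y_1$ and $y_2$ have index $i$, let $y'$ have index $i'\neq i$ and let $p\in B_i$. Disjoint non empty balls have no common centre. So, by (B1), $w_p(y')$ is smaller than both $w_p(y_1)$ and $w_p(y_2)$. It follows that
\[w(y_1-y')=w(y_2-y')<w(y_1-y_2).\]
Thus $w(y_1-y')$ depends only on $(i,i')$. Let $\mu$ be the least of these finitely many values. It is the least distance between two realisations of $r=\tp(y/A)$. The relation $w(y'-y'')>\mu$ is therefore an invariant equivalence relation on $r(\MM)$, with at least $2$ and at most $l$ classes.

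This relation is relatively definable. Indeed, if $z=\sum\lambda_hu_h$ and $w(z)\geq\mu$, then $w(z)>\mu$ if and only if $v(\lambda_h)\neq\mu-\delta_h$ for each $h$ such that $\mu-\delta_h\in\Gamma(\MM)$. This contradicts Lemma~\ref{finite}. We conclude by (B2) and induction on $j$.
\end{proof}

\section{Conjugate modules}\label{sec:conj}

Proposition~\ref{norms} requires an algebraically closed base. The following result removes the finite ambiguity that this introduces.

\begin{proposition}\label{conj}
Let $\Lambda$ be an $\acl(A)$-definable module.
\begin{enumerate}
\item If $\sigma\in\cN_A$, then $\sigma\Lambda$ is an $A$-conjugate of $\Lambda$.
\item If $\sigma\in\cN_A^+$, then $\sigma$ fixes $\Lambda$, and fixes $\red(\Lambda)$ pointwise. Hence $\cN_A^+=\cN^+_{\acl(A)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ spans $V$. Indeed, take the reduced echelon basis of its span. Let $\Lambda'$ be the projection of $\Lambda$ on the pivot coordinates and let the $a_i$ be the other entries of the basis. The module $\Lambda'\oplus\bigoplus_i\{(x,y):v(y-a_ix)\geq0\}$ spans its ambient space and is interdefinable with $\Lambda$, and both statements for it imply those for $\Lambda$.

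Let $\Lambda=\Lambda_1,\dots,\Lambda_r$ be the conjugates of $\Lambda$. Write $\Lambda_i=\bigoplus_jI_ju_{ij}$ as in Lemma~\ref{bases}. The $I_j$ are non zero. They do not depend on $i$, since $G_A$ acts trivially on a finite chain.

Consider the following conditions on a tuple $(c_1,\dots,c_n)$:
\begin{itemize}
\item $c_j\in I_j\setminus\{0\}$, and $v(c_j)\leq v(\lambda)$ for all $\lambda\in I_j(\MM)$;
\item $v(c_h)\leq v(\lambda c_j)$ for all $h<j$ and all $\lambda\in K(\MM)$ such that $\lambda I_j\subseteq I_h$.
\end{itemize}
Finitely many of them can be satisfied by choosing $c_n,\dots,c_1$ in this order, so they define an $A$-flow. Let $c$ realise a type in a minimal subflow and let $\delta_j=-v(c_j)$. By Corollary~\ref{decide}, the cut in $\Gamma(\MM)$ of each $\Zz$-linear combination of the $\delta_j$ is $A$-invariant. So $G_A$ acts on the ordered group $\Gamma'=\Gamma(\MM)+\sum_j\Zz\delta_j$, fixing the $\delta_j$.

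On the symmetric algebra $R$ of $V$, define the Gauss valuations
\[w_i\Big(\sum_\alpha\lambda_\alpha u_i^\alpha\Big)=\min_\alpha\,(v(\lambda_\alpha)+\alpha\cdot\delta).\]
By the first condition, $\Lambda_i=\{y\in V:w_i(y)\geq0\}$, and $y\in\fm\Lambda_i$ whenever $w_i(y)>0$. Another choice of basis for $\Lambda_i$ has the form $u'_j=u_{ij}+\sum_{h<j}\lambda_{hj}u_{ih}$ with $\lambda_{hj}I_j\subseteq I_h$. By the second condition $w_i(u'_j)\geq\delta_j$, and symmetrically, so both bases define the same valuation. Hence $G_A$ permutes the $w_i$ transitively, compatibly with its action on $\Gamma'$. In particular $w=\min_iw_i$ is an $A$-invariant norm on each homogeneous component of $R$.

\medskip\noindent\textbf{Claim.} \emph{Every finite list of non zero vectors of $V$ is part of a list $P=(P_1,\dots,P_N)$ of non zero vectors such that $\mathcal T=\{t\in\Nn^N:w_1(P^t)=w(P^t)\}$ spans $\Qq^N$.}

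\smallskip
Choose $g_i\in G_A$ with $g_i\Lambda_i=\Lambda_1$. Let $P'$ list the images of the given vectors under all the $g_i^{-1}$. The sets $\{t:w_i(P'^t)=w(P'^t)\}$ cover $\Nn^N$, so one of them, say the $i$-th, spans $\Qq^N$. Then $P=g_iP'$ proves the claim.

\medskip
The set $\mathcal T$ is defined by homogeneous linear inequalities. So it is a monoid, and $t\in\mathcal T$ whenever $t\in\Nn^N$ has a positive multiple in $\mathcal T$.

Let $\sigma\in\cN_A$. By Proposition~\ref{rigid}, each $t\in\mathcal T$ satisfies $w_1(P^t)=w(\sigma P^t)=w_i(\sigma P^t)$ for some $i$. A monoid that spans $\Qq^N$ is not covered by finitely many proper subspaces. So there is an $i$ such that $w_1(P_h)=w_i(\sigma P_h)$ for all $h$. As the initial list was arbitrary, one $i$ works for all vectors of $V$, and $\sigma\Lambda_1=\Lambda_i$. This proves (1).

Let $\sigma\in\cN_A^+$ and $y\in V\setminus\{0\}$. Apply the claim with $P_1=y$, and let $\epsilon=(1,0,\dots,0)$. There are $t,t'\in\mathcal T$ and $m\geq1$ with $m\epsilon=t'-t$. Then $m(t+\epsilon)=(m-1)t+t'$, so $t+\epsilon\in\mathcal T$. Let $Q=P^t$. By Proposition~\ref{rigid},
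\[w_1(\sigma Q-Q)\geq w(\sigma Q-Q)>w(Q)=w_1(Q),\]
and the same holds for $yQ$. Since $w_1$ is a valuation and $(\sigma y-y)\sigma Q=\sigma(yQ)-yQ-y(\sigma Q-Q)$, we obtain $w_1(\sigma y-y)>w_1(y)$. So $\sigma y-y\in\fm\Lambda$ for all $y\in\Lambda$. The same is true of $\sigma^{-1}$, and (2) follows.
\end{proof}

\section{Elimination of imaginaries}\label{sec:EI}

\begin{theorem}\label{EI}
Assume that $T$ satisfies \textup{(S)}, that every sort is a $\emptyset$-definable image of a power of $K$, and that $\RV$ is stably embedded. Assume also that:
\begin{itemize}
\item[\textup{(Q)}] every formula $\varphi(x,y)$ in field variables is equivalent to $\psi(\rv P_1(x,y),\dots,\rv P_l(x,y))$, where $\psi$ is a formula of $\RV$ and each $P_i$ is a finite sum of products $f(x)g(y)$ of $\emptyset$-definable functions with values in $K$.
\end{itemize}
Then $T$ eliminates imaginaries in the linear sorts, $\RV$ being given its induced structure. In particular, this holds for $\partial$-Henselian fields with any additional structure on $\RV$.
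\end{theorem}

\begin{proof}
Let $e=\pi(m)$, with $\pi$ a $\emptyset$-definable map on a power of $K$, and let $A=\dcl(e)$. Apply (Q) to the formula $\pi(x)=\pi(y)$, and let $f_1,\dots,f_n$ be the functions of $x$ that occur. Let $p$ belong to a minimal $\acl(A)$-flow that concentrates on $\pi(x)=e$, and let $a\models p$. By Proposition~\ref{norms}, $w_p$ is $\acl(A)$-invariant.

Let $\sigma\in\cN_A^+$. By Proposition~\ref{conj}, $\sigma\in\cN^+_{\acl(A)}$. If $P_i(x,m)=\ell_z(x)$, then $P_i(x,\sigma m)=\ell_{\sigma z}(x)$. So Proposition~\ref{rigid} gives $\rv P_i(a,\sigma m)=\rv P_i(a,m)$ for all $i$. Hence $\pi(\sigma m)=\pi(a)$, that is, $\sigma e=e$.

The union of $\RV$ and of the $\red(\Lambda)$, for $A$-definable $\Lambda$, is stably embedded over the codes of these modules, since each $\red(\Lambda)$ is identified with some $k^d$ by the choice of a basis. So $e$ is definable over these codes and this union. Taking a direct sum, we find an $A$-definable module $\Lambda$ with code $s$, a basis $b$ of $\red(\Lambda)$, a tuple $\xi$ from $\RV$ and a $\emptyset$-definable function $h$ such that $e=h(s,b,\xi)$.

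For each basis $b'$ of $\red(\Lambda)$, consider the non empty set
\[X_{b'}=\{(g,\xi'):g\in\GL_d(k),\ h(s,b'g,\xi')=e\}.\]
We have $X_{b'g}=g^{-1}X_{b'}$. By stable embeddedness, these sets belong to a family which is $\emptyset$-definable in $\RV$ and closed under left translation. Let $Y$ be the set of codes for this family and $y_{b'}$ the code of $X_{b'}$. The class of $(s,b',y_{b'})$ in the associated linear sort does not depend on $b'$. It is thus definable over $e$, and it determines $e$.

The last statement follows from Proposition~\ref{QE}.
\end{proof}

In the presence of an angular component, the residue field and the value group can be separated, as in \cite{HR,RV}.

\begin{corollary}
Let $T$ be the theory of a $\partial$-Henselian field with a section $\Gamma\to\ker\dagger$ of $v$, and with any additional structure on $k$ and, separately, on $\Gamma$. Then $T$ weakly eliminates imaginaries in $\Gamma^\eq$ and the linear sorts for which $Y$ is interpretable in $k$.
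\end{corollary}

\begin{proof}
Now $\RV^\times=k^\times\times\Gamma$, and $k$ and $\Gamma$ are stably embedded and orthogonal. Write $e=h(s,b,z,\gamma)$ as above, with $z$ in $k$ and $\gamma$ in $\Gamma$. As $\gamma'$ varies, there are only finitely many sets $D_{\gamma'}=\{(b',z'):h(s,b',z',\gamma')=e\}$. So $D_\gamma$ and $\{\gamma':D_{\gamma'}=D_\gamma\}$ are defined over $\acl(e)$, and together with $s$ they determine $e$. The second set is coded in $\Gamma^\eq$. The pair $(s,D_\gamma)$ is coded as in the previous proof, with $Y$ interpretable in $k$.
\end{proof}

\begin{corollary}\label{EIDCF}
Let $T$ be the theory of a $\partial$-Henselian field with $k\models\DCF$. Then $T$ weakly eliminates imaginaries in $\Mod\cup\Gamma^\eq$. It eliminates them in these sorts if $\acl=\dcl$ in $\Gamma^\eq$. If $\Gamma$ is divisible or a $\Zz$-group, it eliminates them in the geometric sorts.
\end{corollary}

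\begin{proof}
By Corollary~\ref{normal}(3), only the valuations of the $P_i$ matter in the proof of Theorem~\ref{EI}. So $\cN_{\acl(e)}$ fixes $e$, by the first part of Proposition~\ref{rigid}. Hence $e=h(s,\gamma_0)$, where $s\in\Mod\cap\acl(e)$ and $\gamma_0$ is a tuple from $\Gamma$. The code $\gamma\in\Gamma^\eq$ of $\{\gamma_0':h(s,\gamma_0')=e\}$ is in $\acl(e)$, and $e\in\dcl(s,\gamma)$.

Assume that $\acl=\dcl$ in $\Gamma^\eq$. Then $\gamma$ is definable over the code of its finite set of conjugates over $e$, so $\gamma\in\dcl(e)$. If $\sigma\in\cN_{\dcl(e)}$, Proposition~\ref{conj}(1) gives $g\in G_e$ with $\sigma s=gs$. Since both fix $\gamma$, we have $\sigma e=ge=e$. So we could have chosen $s\in\dcl(e)$, and then $e$ is interdefinable with $(s,\gamma)$.

Divisible ordered groups and $\Zz$-groups eliminate imaginaries and are linearly ordered, so this applies to them. It remains to code modules, which we write as in Lemma~\ref{bases}(2). If $\Gamma$ is divisible, $K$ is algebraically closed and each $I_j$ is $0$, $K$, $a\cO$ or $a\fm$. So modules are definable in the valued field, and \cite{HHM1} applies. If $\Gamma$ is a $\Zz$-group, each $I_j$ is $0$, $K$ or $a\cO$. A module is then given by its span $W$, the largest subspace $W'$ that it contains, and a lattice in $W/W'$. Echelon forms code $W$ and $W'$ in $K$ and provide a canonical basis of $W/W'$.
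\end{proof}

\part*{Invariant and definable types}

From now on, $T$ is the theory of a $\partial$-Henselian field with enough constants and no additional structure.

\section{Invariant extensions and metastability}\label{sec:meta}

Let $\varphi(x,y)$ be a formula in field variables, written as in Corollary~\ref{normal}(3). Its \emph{auxiliary formulas} are the value formulas that occur in it, together with $P=0$, $Q=0$ and $v(P/Q)\in n\Gamma$ for each of its terms $\rho_n(P/Q)$. The \emph{norm of $\varphi$} is the norm associated with the list $(f_i)$ of all differential monomials in $x$ that occur.

Assume that an $A$-flow $Z$ decides this norm. Let $(u_j)$ be an adapted basis and let $\delta(x)$ be the tuple of those $v(\ell_{u_j}(x))$ that are finite on $Z$. Replacing $u_j$ by an $A$-conjugate does not change $v(\ell_{u_j}(x))$ on $Z$. So the pushforward by $\delta$ is $G_A$-equivariant on $Z$. By Lemma~\ref{bases}, each instance of an auxiliary formula is equivalent on $Z$ to an instance of one of finitely many formulas of $\Gamma$, evaluated at $\delta(x)$.

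\begin{lemma}\label{separate}
Assume that the $A$-flow $Z$ decides the norm and the auxiliary formulas of $\varphi$. For every complete type $r(y)$ over $A$, there are definable maps $g(x)$ and $h(y)$ to $k^\eq$ and a formula $\theta$ of $k^\eq$ such that $Z\vdash\varphi(x,m)\leftrightarrow\theta(g(x),h(m))$ for all $m\models r$.
\end{lemma}

\begin{proof}
The auxiliary formulas have constant truth values on $Z\times r(\MM)$. So it suffices to write each term $\rho_n(P/Q)$ as a definable function of $k^\eq$-valued functions of $x$ alone and of $m$ alone. We may assume that $PQ\neq0$ and $v(P/Q)\in n\Gamma$ on $Z\times r(\MM)$.

Write $P(x,m)=\ell_{z(m)}(x)$, with $z(m)=\sum_j\lambda_j(m)u_j$. Let $J$ be the set of $j$ such that $\delta_j\in w(z(m))+\Gamma(\MM)$. As conjugates of $u_j$ have norm $\delta_j$, the set $J$ does not depend on $m\models r$. Fix $j_0\in J$ and, for $j\in J$, an element $c_j\in K(\MM)$ with $w(c_ju_j)=\delta_{j_0}$. Let $\lambda(m)$ be the first of the $\lambda_j(m)/c_j$, for $j\in J$, with least valuation. On $Z$ we have
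\[\rv P(x,m)=\rv(\ell_{u_{j_0}}(x))\cdot\rv(\lambda(m))\cdot\sum_{j\in J}\res\Big(\frac{\lambda_j(m)}{c_j\lambda(m)}\Big)\res\Big(\frac{c_j\ell_{u_j}(x)}{\ell_{u_{j_0}}(x)}\Big),\]
and the sum is non zero because the basis is adapted. Treating $Q$ in the same way, we get $\rv(P/Q)=\alpha(x)\beta(m)\kappa(x,m)$, where $\kappa$ takes values in $k^\times$ and has the required form. Fix $m_0\models r$. Both $\alpha(x)\beta(m_0)$ and $\beta(m)/\beta(m_0)$ have valuation in $n\Gamma$, so
\[\rho_n(P/Q)=\rho_n(\alpha(x)\beta(m_0))\,\rho_n(\beta(m)/\beta(m_0))\,\rho_n(\kappa(x,m)).\qedhere\]
\end{proof}

\begin{proposition}\label{FP}
Assume that $k$ is stable and $A=\acl(A)$. Then every $A$-flow contains an $A$-invariant type. In particular, $T$ has the invariant extension property.
\end{proposition}

\begin{proof}
We show that a minimal $A$-flow $Z$ is a point. By restricting to finite subtuples and lifting to $K$, we may assume that $x$ is a finite tuple of field variables. Let $\varphi(x,y)$ be a formula in field variables. By Proposition~\ref{norms}, $Z$ decides its norm. The pushforward of $Z$ by $\delta$ is a minimal flow, hence a point by Corollary~\ref{GFP}. So $Z$ decides the auxiliary formulas.

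Fix a complete type $r(y)$ over $A$. The sets $D_p=\{m\models r:\varphi(x,m)\in p\}$, for $p\in Z$, form a compact subset of $2^{r(\MM)}$ on which $G_A$ acts minimally. By Lemma~\ref{separate} and the stability of $k$, each $D_p$ is relatively definable and this compact set has an isolated point. By minimality all its points are isolated, so it is finite. Apply Lemma~\ref{finite} to the relation of belonging to the same sets $D_p$. It shows that each $D_p$ is $\emptyset$ or $r(\MM)$. Thus, for $m\models r$, the trace of $\varphi(x,m)$ is invariant, so it is $\emptyset$ or $Z$.

For the last statement, note that the global extensions of a type over $A$ form an $A$-flow.
\end{proof}

The next proof follows the argument given for algebraically closed valued fields in \cite[Chapter 12]{HHM2}.

\begin{proposition}\label{basis}
If $k$ is stable, every spherically complete $F\prec\MM$ is a metastability basis. Hence $T$ is metastable.
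\end{proposition}

\begin{proof}
First note that $\RV\cap\acl(F\cup\Gamma)=\RV(F)$. Indeed, a non zero element of this set has its valuation in $\Gamma(F)$ by Corollary~\ref{normal}(2), and $k\cap\acl(F\cup\Gamma)=k(F)$ by orthogonality.

Let $b$ be a tuple from $K$, let $L$ be the differential field generated by $b$ over $F$, and let $B$ be small with $F\cup v(L^\times)\subseteq B\subseteq\acl(F\cup\Gamma)$. We show that $\tp(b/B)$ is stably dominated via a tuple $\xi$ enumerating $\rv(L^\times)$. This tuple is in $\St_B(b)$, since the fibres of $\RV$ are stable and stably embedded. Let $\St_B(D)$ be independent from $\xi$ over $B$. By extension and stable embeddedness, we may enlarge $D$ to a model containing $B$. We have to show that $b'\equiv_{B\xi}b$ implies $b'\equiv_Db$.

Let $P\in D\{x\}$. Since $F$ is spherically complete, the $F$-span of the monomials of $P(b)$ has a basis $U_i(b)$, with $U_i\in F\{x\}$, such that $v(\sum c_iU_i(b))=\min v(c_iU_i(b))$ for all $c_i\in F$. Let $\xi_i=\rv\,U_i(b)=\rv\,U_i(b')$ and $\gamma_i=v(\xi_i)$. There are $d_i\in D$ such that $P(b)=\sum d_iU_i(b)$ and $P(b')=\sum d_iU_i(b')$.

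We claim that the terms $\rv(d_i)\xi_i$ of least valuation do not cancel. Otherwise, after scaling, we have $\sum\eta_i\xi_i=0$ in $k$ for some $\eta_i\in\RV_{-\gamma_i}(D)\cup\{0\}$ which are not all zero. By independence, $\tp(\xi/\St_B(D))$ extends to a global $\acl(B)$-definable type. The tuples $\eta$ for which this type contains $\sum\eta_i\xi_i=0$ form a non zero $\acl(B)$-definable subspace of $\bigoplus_i(\RV_{-\gamma_i}\cup\{0\})$. A non zero vector of minimal support in this subspace is determined by its support, up to a scalar. So the ratios of its non zero coordinates are in $\RV\cap\acl(B)=\RV(F)$. They give a cancellation between the $\xi_i$ with coefficients in $\RV(F)$, contradicting the choice of the $U_i$. This proves the claim. Therefore $\rv P(b)=\rv P(b')$, and $b'\equiv_Db$ by Proposition~\ref{QE}.

Now let $a$ be any tuple of imaginaries and let $B_0=\acl(F\,\Gamma^\eq(Fa))$. Choose $b$ in $K$ with $a\in\dcl(b)$, and let $B=B_0\cup v(L^\times)$. By the above and Fact~\ref{stdom}(2), $\tp(a/B)$ is stably dominated. Every $B_0a$-definable subset of a power of $\Gamma$ has its code in $\Gamma^\eq\cap\acl(Fa)$. This set is contained in $B_0$, because finite subsets of $\Gamma^\eq$ are coded in $\Gamma^\eq$. So $\tp(a/B_0)\vdash\tp(a/B)$. By Proposition~\ref{FP}, both $\tp(a/B_0)$ and $\tp(B/B_0)$ have global $B_0$-invariant extensions. Fact~\ref{stdom}(3) shows that $\tp(a/B_0)$ is stably dominated, and we conclude by Fact~\ref{stdom}(1).

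Every set is contained in such an $F$, by Proposition~\ref{QE}(2).
\end{proof}

\begin{proposition}\label{converse}
If $T$ is metastable over $\Gamma$, then $k$ is stable.
\end{proposition}

\begin{proof}
Otherwise there are a formula $\varphi$ and tuples $a_i$, $b_j$ from $k$, for $i,j<\omega$, such that $\varphi(a_i,b_j)$ holds if and only if $i<j$. Let $F$ be the algebraic closure of a metastability basis that contains them. Let $p$ and $q$ be the global limit types of $(a_i)$ and $(b_j)$ along a non principal ultrafilter. By orthogonality of $k$ and $\Gamma$ and Fact~\ref{stdom}(1), $p|F$ is stably dominated.

Take $b'\models q|F$, then $a\models p|Fb'$, then $b\models q|Fa$. As $p$ and $q$ are $F$-invariant, both $\St_F(b)$ and $\St_F(b')$ are independent from $\St_F(a)$. By stationarity and stable embeddedness, $b$ and $b'$ have the same type over $F\,\St_F(a)$. By domination, $b\equiv_{Fa}b'$. But $\varphi(a,b')$ holds and $\varphi(a,b)$ does not.
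\end{proof}

\section{Density of definable types}\label{sec:dens}

In this section $k$ is stable and $A=\acl(A)$. Following \cite{Rid}, we call an $A$-flow $Z$ \emph{quantifiable} if $\{m:Z\vdash\varphi(x,m)\}$ is definable for every $\varphi$. By invariance, this set is then $A$-definable. A \emph{refinement} of $Z$ is a quantifiable $A$-flow contained in $Z$. Every non empty invariant clopen subset of a quantifiable flow is a refinement.

Call a definable set \emph{tame} if all global types on it are definable. Definable subsets and definable images of tame sets are tame, and so are the powers of $k$. By Proposition~\ref{FP}, a non empty tame $A$-definable set $Y$ carries an $A$-definable type. If $Y$ is infinite, this type can be chosen non realised, since the non realised types on $Y$ form an $A$-flow.

We will use the following construction. Let $Z$ be quantifiable. Let $(Z_b)_{b\in Y}$ be an equivariant family of non empty subsets of $Z$ such that $Z_b\vdash\varphi(x,m)$ is a definable condition on $(b,m)$, for each $\varphi$. Let $q$ be an $A$-definable type on $Y$. The formulas $\varphi(x,m)$ such that $q(b)$ contains ``$Z_b\vdash\varphi(x,m)$'' form a proper filter. It defines a refinement of $Z$, which we denote by $\lim_qZ_b$.

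\begin{lemma}\label{tree}
Let $Z$ be quantifiable. Let $(B_m)$ be a definable family, indexed by an $A$-definable set, whose traces on $Z$ form a laminar family depending equivariantly on $m$. Call a trace \emph{proper} if it is neither $\emptyset$ nor $Z$. Say that two proper traces are in the same \emph{branch} if they are contained in a common proper trace. Assume that the $A$-definable set of branches is tame. Then one of the following holds:
\begin{enumerate}
\item some refinement of $Z$ decides $x\in B_m$;
\item $Z$ \emph{splits}: the maximal proper traces form a finite partition of $Z$ into at least two refinements, which we call its \emph{pieces}.
\end{enumerate}
\end{lemma}

\begin{proof}
Each branch $b$ is directed under inclusion; let $Z_b$ be its union. If there are infinitely many branches, take a non realised $A$-definable type $q$ on the set of branches. Then $\lim_qZ_b$ avoids every proper trace, and (1) holds.

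Assume that there are finitely many branches. Each of them is then $A$-invariant. If $Z'=Z\setminus\bigcup_bZ_b$ is non empty, it decides the family. It is quantifiable, since $Z'\vdash\varphi(x,m)$ if and only if one can choose a member of each branch so as to cover the trace of $\neg\varphi(x,m)$. If $Z'$ is empty, the $Z_b$ partition $Z$ into open sets. By compactness each $Z_b$ is a proper trace, and (2) holds.
\end{proof}

\begin{lemma}\label{refnorm}
For any $f_1,\dots,f_n$, every quantifiable $Z$ has a refinement that decides the norm.
\end{lemma}

\begin{proof}
Assume that $Z$ decides the norm on $V_{j-1}$. By quantifiability, the preorder on $V_{j-1}$ is definable. We apply Lemma~\ref{tree} to the balls of Section~\ref{sec:norm}.

Suppose that two balls with centres $y$ and $y'$ are in different branches, and let $z=y-y'$. By (B1), they are contained in $B^\circ(y,z)$ and $B^\circ(y',z)$ respectively. The ball $B(y,z)$ contains both, so it is $Z$. Any non empty ball shares a centre $y''$ with $B(y,z)$, so it is either $Z$ or contained in $B^\circ(y'',z)$. Thus the maximal proper traces are the non empty $B^\circ(y'',z)$ with $w(y''-y)\geq w(z)$. They are parametrised by a definable subset of the finite dimensional $k$-vector space $\{w\geq w(z)\}/\{w>w(z)\}$, where these sets are taken in $V_{j-1}$. So the set of branches is tame.

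If $Z$ splits, pass to one of its pieces and start again. By (B2), it suffices to show that this process stops. If it does not, we obtain a decreasing sequence of pieces $B^\circ(y_i,z_i)$, with $w(z_i)$ strictly increasing. By saturation they have a common centre $y$. The set
\[D=\{z\in V_{j-1}:B^\circ(y+z,z)\neq\emptyset\}\]
is definable. Its elements of norm $w(z_i)$ correspond to the other pieces of the $i$-th splitting. So they form a finite non empty set modulo vectors of greater norm.

Let $(u_h)$ be an adapted basis of $V_{j-1}$. Let $Y_h$ be the set of all $\rv(\lambda_h)$, where $z=\sum\lambda_{h'}u_{h'}\in D$ and $w(\lambda_hu_h)=w(z)$. This is a definable subset of $\RV^\times$. For each $i$, its fibre above $w(z_i)-\delta_h$, if this value is in $\Gamma(\MM)$, is finite, and it is non empty for at least one $h$. So some $Y_h$ has infinitely many finite non empty fibres, contradicting Corollary~\ref{normal}(2).
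\end{proof}

The next proof uses the notation and results of the appendix.

\begin{lemma}\label{refval}
Assume that there is no ladder. Let $Z$ be quantifiable and decide the norm, and let $\delta(x)$ be as in Section~\ref{sec:meta}. For every formula $\theta$ of $\Gamma$, some refinement of $Z$ decides $\theta(\delta(x),\gamma)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be associated with $\theta$ by Proposition~\ref{Gamma}. It suffices to decide the formulas of $\Phi$ at $\delta(x)$. Indeed, only finitely many $\theta$-types then remain. Each is isolated, hence definable by quantifiability. Having a finite orbit, each is $A$-invariant, and so gives a refinement.

Fix a linear form $t$. The trace of a subset of $\Gamma$ will mean that of its preimage under $t(\delta(x))$. A family of type (a) has at most one branch, so it cannot split and Lemma~\ref{tree} decides it.

Consider a family of type (b), with $n=p^r$. Let $a$ and $a'$ belong to cosets whose traces are in different branches, and let $H=\fs_n(a-a')$. The coset $a+H^{[n]}$ contains both cosets, so its trace is $Z$. Every group in the family either contains $H^{[n]}$ or is contained in $H+n\Gamma$. So the maximal proper traces are the non empty traces of cosets of $H+n\Gamma$, and these cosets lie in $a+H^{[n]}$. By Lemma~\ref{rib}, the set of branches is tame. Write $H=H(Z)$.

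Suppose that no refinement decides the family. Then $Z$ splits, so do all its pieces, and so on; and $H(Z'')\subsetneq H(Z')$ for each piece $Z''$ of $Z'$. Let $\mathcal P_0=\{Z\}$. Given the finite partition $\mathcal P_i$, let $H_i$ be the largest of the $H(Z')$ for $Z'\in\mathcal P_i$. Define $\mathcal P_{i+1}$ by splitting the members with $H(Z')=H_i$. The $H_i$ strictly decrease. Each member of $\mathcal P_{i+1}$ lies in a single coset of $H_i+n\Gamma$, and one of them meets two cosets of $H_{i+1}+n\Gamma$. So $Z$ is covered by a finite number $N_i$ of cosets of $H_i+n\Gamma$, all of which it meets, and $N_i<N_{i+1}$. In particular $H_i\neq H_{i+1}+pH_i$. As there is no ladder, $H_i/(H_{i+1}+pH_i)$ is infinite for infinitely many $i$.

The set of pairs $(a,H)$, with $H\in\cS_p$, such that $Z$ meets $a+H+n\Gamma$ is definable in $\Gamma$ over a tuple $c\in\Gamma^l$. Choose $i$ such that $N_i>n^l$ and $H_i/(H_{i+1}+pH_i)$ is infinite. Let $P$ be the pure closure of $H_i+\langle c\rangle$. Since $P/H_i$ has rank at most $l$, the group $P+n\Gamma$ consists of at most $n^l$ cosets of $H_i+n\Gamma$. So $Z$ meets a coset $a+H_{i+1}+n\Gamma$ with $a\notin P+n\Gamma$. By Lemma~\ref{auto}, it meets $a+p^{r-1}b+H_{i+1}+n\Gamma$ for every $b\in H_i$. These are infinitely many cosets, contradicting the finiteness of $N_{i+1}$.

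Finally, consider a family of type (c), once the family of type (b) for the same $n$ has been decided. We have $H+n\Gamma\subseteq H^{[n']}+n\Gamma\subseteq H^{[n]}$. So the cosets of the middle group are already decided, unless $Z$ lies in a coset of $H^{[n]}$ and in no coset of $H+n\Gamma$. At most one $H$ has this property, and it is $A$-definable. The corresponding cosets are pairwise disjoint, and the set of branches is tame by Lemma~\ref{rib}. In either case of Lemma~\ref{tree} we obtain a refinement that decides them.
\end{proof}

\begin{proposition}\label{dense}
If $k$ is stable and there is no ladder, definable types are dense.
\end{proposition}

\begin{proof}
Let $X$ be a non empty $A$-definable set, which we may assume to lie in a power of $K$. The types on $X$ form a quantifiable flow, and the language is countable. So it suffices to show that every quantifiable $Z$ has a refinement deciding a given formula $\varphi(x,y)$ in field variables. The intersection of a suitable decreasing sequence of refinements will then be an $A$-definable type.

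By Lemmas~\ref{refnorm} and~\ref{refval}, we may assume that $Z$ decides the norm and the auxiliary formulas of $\varphi$. By quantifiability, each equivalence provided by Lemma~\ref{separate} holds for a definable set of $m$. By compactness, finitely many of these sets cover all $m$. Combining them, we get $Z\vdash\varphi(x,m)\leftrightarrow\theta(g(x),h(m))$ for all $m$, with a single $\theta$, $g$ and $h$.

As $\theta$ is stable, there is an $N$ such that some conjunction of $N$ instances of $\varphi$ and $\neg\varphi$ has a non empty trace that decides $\varphi$. Let $(Z_b)_{b\in Y}$ be the $A$-definable family of all such traces, without repetitions. Each $b$ is determined by the set $\{m:Z_b\vdash\varphi(x,m)\}$, which is the preimage under $h$ of the $\theta$-definition of a type of $k^\eq$. These definitions lie in one definable family with parameters in $k$. So $Y$ is tame, and it carries an $A$-definable type $q$. The refinement $\lim_qZ_b$ decides $\varphi$.
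\end{proof}

\appendix
\part*{Appendix}

\section{Types in ordered Abelian groups}

Here $\Gamma$ is a pure, stably embedded ordered Abelian group in $\MM$. For a convex subgroup $H$, let $H^{[n]}$ be the intersection of the $H'+n\Gamma$, over all convex $H'\supsetneq H$. Let $\fs_n(y)$ be the largest convex subgroup $H$ such that $y\notin H+n\Gamma$, or $\{0\}$ if $y\in n\Gamma$. For a prime $p$, let $\cS_p$ be the set of values of $\fs_p$, which is also that of $\fs_{p^r}$. Let $\ft_p(y)$ be the union of $\{0\}$ and of the members of $\cS_p$ that do not contain $y$. We call the maps $\fs_n$ and $\ft_p$ \emph{gauges}. When $\Gamma/H$ is discrete, $1_H$ denotes its least positive element.

\begin{fact}[{\cite[Theorem 1.13]{CH}}]\label{CH}
The gauges are $\emptyset$-definable. Every formula of $\Gamma$ is a Boolean combination of formulas of the following forms, where $y$ stands for $\Zz$-linear forms in the variables:
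\begin{enumerate}
\item $y>0$ and $y\in m\Gamma$;
\item the predicates
\begin{itemize}
\item $y\equiv j\cdot1_H$ modulo $H$, for some convex $H$ with $\Gamma/H$ discrete \textup{(}$j\neq0$\textup{)},
\item $y\equiv j\cdot1_H$ modulo $H+m\Gamma$, for some such $H$ \textup{(}$0<j<m$\textup{)},
\item $y\in(H^{[p^s]}+p^r\Gamma)\setminus(H+p^r\Gamma)$, for some $H\in\cS_p$ \textup{(}$s\geq r$\textup{)};
\end{itemize}
\item formulas of a coloured chain $\Sigma$, evaluated at gauges of linear forms. Here $\Sigma$ is a $\emptyset$-definable family of convex subgroups, ordered by inclusion, with finitely many $\emptyset$-definable unary predicates.
\end{enumerate}
\end{fact}

The following observations come directly from the definitions. A gauge $\fs$ satisfies $\fs(-y)=\fs(y)$ and $\fs(y-y')\subseteq\fs(y)\cup\fs(y')$. The condition $\fs_n(y)\subseteq H$ means $y\in H^{[n]}$ and, for $H\neq0$, the condition $\fs_n(y)\subsetneq H$ means $y\in H+n\Gamma$. The corresponding conditions for $\ft_p$ define convex sets. In the three predicates of (2), the group $H$ is necessarily $\ft_2(y)$, $\fs_m(y)$ and $\fs_{p^r}(y)$ respectively. We call this the gauge $\fs$ of the predicate. The predicate takes the same value at $y$ and $y'$ whenever $\fs(y-y')\subsetneq\fs(y)$.

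\begin{proposition}\label{Gamma}
Let $\theta(\delta,\gamma)$ be a formula of $\Gamma$. There are a chain $\Sigma$ as above and a finite set $\Phi$ of formulas $t(\delta)\in B$, where $t$ is a $\Zz$-linear form and $B$ ranges over one of the following laminar families:
\begin{itemize}
\item[\textup{(a)}] a $\emptyset$-definable family of initial segments of $\Gamma$;
\item[\textup{(b)}] the cosets of the groups $H+n\Gamma$ and $H^{[n]}$, for $H\in\Sigma$;
\item[\textup{(c)}] the cosets of the groups $H^{[n']}+n\Gamma$, for $H\in\Sigma$.
\end{itemize}
Here $n\mid n'$ are powers of a prime $p$ with $\cS_p\subseteq\Sigma$, and each family \textup{(c)} comes with the family \textup{(b)} for the same $t$ and $n$. The set $\Phi$ has the following properties.
\begin{enumerate}
\item Over any model, a $\Phi$-type is consistent with only finitely many $\theta$-types.
\item If $A=\acl(A)$ and the $\Phi$-type of $\delta$ over $\MM$ is $A$-invariant, so is its $\theta$-type.
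\end{enumerate}
\end{proposition}

\begin{proof}
Write $\theta$ as in Fact~\ref{CH}. Enlarge $\Sigma$ so that it contains $\{0\}$, the values of all gauges involved and $\cS_p$ for all primes involved. Over a model $M$, the linear forms have the shape $y=t(\delta)-a$, with $a\in\Gamma(M)$. A convex set is a difference of two initial segments, and congruences decompose into prime powers. So we can choose $\Phi$ such that the $\Phi$-type of $\delta$ over $M$ determines, for all such $y$:
\begin{itemize}
\item the formulas of Fact~\ref{CH}(1);
\item the position of each gauge $\fs(y)$ with respect to $\Sigma(M)$;
\item the value at $y$ of each predicate whose gauge $\fs(y)$ lies in $\Sigma(M)$.
\end{itemize}
Suppose that neither $\fs(t(\delta)-a)$ nor $\fs(t(\delta)-a')$ is in $\Sigma(M)$. Both differ from $\fs(a-a')$, so they are equal and strictly contain it. Hence, for each $\fs$ and $t$, the remaining $a$ all give the same group $\beta$ and the same value to each predicate with gauge $\fs$. We thus have finitely many new elements $\beta$ of $\Sigma$, whose cuts are determined by the $\Phi$-type, and finitely many truth values that do not depend on $a$.

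Let $h$ bound the quantifier rank of the formulas of $\Sigma$ in $\theta$. Let $\tau(b,c)$ be the theory up to rank $h$ of the coloured interval $(b,c)$. It takes finitely many values. By the composition method (see \cite{She}), a formula of rank $h$ depends only on the order and colours of its arguments and on the theories of the intervals that they cut out. Moreover, for $b<c<d$, the value $\tau(b,d)$ is a function of $\tau(b,c)$, the colour of $c$ and $\tau(c,d)$. Apart from finitely many data about the $\beta$ alone, it therefore remains to consider the functions $b\mapsto\tau(b,\beta)$ and $b\mapsto\tau(\beta,b)$, for $b\in\Sigma(M)$. By symmetry we treat the first one.

Two such functions, for the same cut, that agree at $b$ agree at every smaller element. So finitely many distinct such functions take distinct values at a single $b$. Their number is thus bounded by the number of values of $\tau$. This proves (1).

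For (2), it remains to show that $\tau(b,\beta)$ only depends on $r=\tp(b/A)$, for $b<\beta$ in $\Sigma(\MM)$. All realisations of $r$ in $\MM$ are below $\beta$. We may assume that $r$ is not algebraic, so that $r(\MM)$ has no greatest element. Say that $b,b'\models r$ are equivalent if $\tau(b,c)=\tau(b',c)$ for some $c\models r$ greater than both. This equality then holds for all larger $c$, including $c=\beta$. So we have an equivalence relation with finitely many classes, and it is type-definable over $A$. By Lemma~\ref{finite}, it has one class.
\end{proof}

\begin{corollary}\label{GFP}
If $A=\acl(A)$, every minimal $A$-flow of types on $\Gamma^l$ is a point.
\end{corollary}

\begin{proof}
By Corollary~\ref{decide} the flow decides every $\Phi$. By Proposition~\ref{Gamma}(2), its members are invariant types.
\end{proof}

\begin{lemma}\label{rib}
Let $H$ be a definable convex subgroup and $n$ a prime power. Every global type on $H^{[n]}/(H+n\Gamma)$ is definable.
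\end{lemma}

\begin{proof}
As $H$ is pure-injective, $\Gamma$ is the lexicographic product of $\Gamma/H$ and $H$. By the Feferman--Vaught theorem, $\Gamma/H$ is a pure stably embedded ordered group. So we may assume that $H=0$. If $\Gamma$ is discrete, the quotient in the statement is finite, so assume that $\Gamma$ is dense.

Let $M$ be any model. An element of $\{0\}^{[n]}$ in an elementary extension is congruent modulo $n$, in a further extension, to an element $\delta$ whose absolute value is below all positive elements of $\Gamma(M)$. Indeed, there is a non zero convex subgroup consisting of such infinitesimal elements.

For any $\Phi$, infinitesimal elements realise at most $|M|$ $\Phi$-types over $M$. In families (a), only the sign of $\delta$ matters. In families (b) and (c), $t(\delta)$ lies in every non zero member of $\Sigma(M)$, so only the cosets of finitely many fixed groups remain. By Proposition~\ref{Gamma}(1), every formula has at most $|M|$ types over $M$ on $\{0\}^{[n]}/n\Gamma$. So every formula is stable on this set, and the lemma follows.
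\end{proof}

\begin{lemma}\label{auto}
Let $H$ be a definable convex subgroup, $P\supseteq H$ a pure subgroup of $\Gamma(\MM)$, $a\notin P+p^r\Gamma$ and $b\in p^{r-1}H$. There is an automorphism of $\Gamma(\MM)$ that fixes $P$ pointwise and every convex subgroup setwise, and sends $a$ into $a+b+p^r\Gamma$.
\end{lemma}

\begin{proof}
By saturation, $b$ is congruent modulo $p^rH$ to some $b'\in p^{r-1}H$ which is divisible by all integers prime to $p$. The class of $a$ in the torsion free group $\Gamma/P$ is not divisible by $p^r$. So $a\mapsto b'$ respects divisibility, and by pure-injectivity it extends to a homomorphism $\chi:\Gamma\to H$ vanishing on $P$. We have $\chi^2=0$, and $\chi(y)\neq0$ only if $y\notin H$. Hence $\mathrm{id}+\chi$ is a group automorphism that preserves signs and archimedean classes.
\end{proof}

\begin{proposition}\label{ladder}
If there is a ladder, definable types are not dense.
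\end{proposition}

\begin{proof}
Let $(H_i)$ be a ladder for the prime $p$. Choose $a_i\in H_i\setminus(H_{i+1}+p\Gamma)$ and let $L_i=\fs_p(a_i)$, so that $H_{i+1}\subseteq L_i\subsetneq H_i$. The index $N_i$ of $L_i+p\Gamma$ in $L_0+p\Gamma$ is finite. It is strictly increasing, since $a_{i+1}\in L_i\setminus(L_{i+1}+p\Gamma)$.

Let $X=a_0+L_0+p\Gamma$ and let $q(x)$ be a definable type on $X$. For each $i$, $q$ concentrates on one of the $N_i$ cosets of $L_i+p\Gamma$ in $X$. By Lemma~\ref{auto}, with $P=H=L_0$ and $r=1$, the automorphisms that fix $X$ and all convex subgroups permute these cosets transitively. They extend to $\MM$ by stable embeddedness. So the definable set
\[\{(a,H):H\in\cS_p\text{ and }q\vdash x\in a+H+p\Gamma\}\]
has at least $N_i$ conjugates over the code of $X$, for every $i$. Hence $q$ is not definable over the algebraic closure of this code.
\end{proof}

\begin{thebibliography}{99}\small
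\bibitem{ACGZ} M. Aschenbrenner, A. Chernikov, A. Gehret, M. Ziegler, \emph{Distality in valued fields and related structures}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic differential algebra and model theory of transseries}, Ann. of Math. Stud. 195, 2017.
\bibitem{ChH} Z. Chatzidakis, E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{CH} R. Cluckers, I. Halupczok, \emph{Quantifier elimination in ordered abelian groups}, Confluentes Math. 3 (2011).
\bibitem{Hak1} T. Hakobyan, \emph{An Ax--Kochen--Ershov theorem for monotone differential-henselian fields}, arXiv:1608.00046.
\bibitem{Hak2} T. Hakobyan, \emph{Definability in differential-henselian monotone fields}, arXiv:1804.04254.
\bibitem{HHM1} D. Haskell, E. Hrushovski, D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006).
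\bibitem{HHM2} D. Haskell, E. Hrushovski, D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, 2008.
\bibitem{HR} M. Hils, S. Rideau-Kikuchi, \emph{Un principe d'Ax--Kochen--Ershov imaginaire}, arXiv:2109.12189.
\bibitem{Hos} A. Hossain, \emph{Forking and invariant types in regular ordered Abelian groups}, arXiv:2312.12279.
\bibitem{Hru} E. Hrushovski, \emph{Imaginaries and definable types in algebraically closed valued fields}, in Valuation theory in interaction, EMS, 2014.
\bibitem{HrR} E. Hrushovski, S. Rideau-Kikuchi, \emph{Valued fields, metastable groups}, arXiv:1709.08801.
\bibitem{Joh} W. Johnson, \emph{On the proof of elimination of imaginaries in algebraically closed valued fields}, Notre Dame J. Form. Log. 61 (2020).
\bibitem{RidA} S. Rideau, \emph{Some properties of analytic difference valued fields}, J. Inst. Math. Jussieu 16 (2017).
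\bibitem{Rid} S. Rideau, \emph{Imaginaries and invariant types in existentially closed valued differential fields}, arXiv:1508.07935.
\bibitem{RS} S. Rideau, P. Simon, \emph{Definable and invariant types in enrichments of NIP theories}, arXiv:1507.06863.
\bibitem{RV} S. Rideau-Kikuchi, M. Vicar\'ia, \emph{Imaginaries in equicharacteristic zero henselian fields}, arXiv:2311.00657.
\bibitem{Sca00} T. Scanlon, \emph{A model complete theory of valued $D$-fields}, J. Symbolic Logic 65 (2000).
\bibitem{Sca03} T. Scanlon, \emph{Quantifier elimination for the relative Frobenius}, in Valuation theory and its applications II, Fields Inst. Commun. 33, 2003.
\bibitem{She} S. Shelah, \emph{The monadic theory of order}, Ann. of Math. 102 (1975).
\bibitem{SV} P. Simon, M. Vicar\'ia, \emph{On descent and germs}, arXiv:2407.19336.
\bibitem{Vic} M. Vicar\'ia, \emph{Elimination of imaginaries in $\mathbb C((\Gamma))$}, J. Lond. Math. Soc. 108 (2023).
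\end{thebibliography}

\end{document}
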